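\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qh}{\hat{\bm q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact hydrodynamic limit for multicomponent supersolids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hydrodynamics of supersolid mixtures has so far been postulated from symmetry and tested numerically, for two components and one modulated direction. We prove that it is the exact long-wavelength limit of Bogoliubov--de Gennes theory whenever the non-Goldstone branches are gapped. The proof holds for any number of components, any masses and any crystal dimension, allows dipolar interactions, and covers spectral weights as well as sound speeds. It yields two-sided bounds on every sound speed, and sum rules that recover all hydrodynamic parameters from measured responses. For a binary mixture the lattice response is essential: long-wavelength density measurements fix only one combination of the two superfluid fractions.
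\end{abstract}

\maketitle

Hydrodynamics asserts that the slowest motions of an ordered quantum fluid follow from a few static properties of its ground state. Symmetry counts the Nambu-Goldstone modes \cite{watanabe} and restricts their couplings. It does not show that a given microscopic model realizes these couplings with the expected coefficients, nor which coefficients an experiment can recover.

For supersolids, the hydrodynamic equations go back to Andreev and Lifshitz \cite{andreev} and were later put in Lagrangian form \cite{son,yoo}. Dipolar gases \cite{expts} have made it possible to compare them with extended Gross-Pitaevskii and Bogoliubov--de Gennes (BdG) theory. For one component the descriptions agree numerically, both for sound speeds \cite{platt,poli,stripes} and for mode amplitudes \cite{platt,blakie26}. The effective Lagrangian has also been obtained by formal homogenization \cite{josserand}, which was later corrected and checked against BdG numerics \cite{rakic}. Rigorous links between modulation equations and Bloch spectra exist for periodic waves whose profile depends on a single coordinate \cite{whitham}. We know of no such result for a dipolar supersolid, even with one component.

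Binary mixtures support both density \cite{scheiermann} and spin \cite{bland} supersolids, with three gapless branches in a tube \cite{kirkby}. Madhusudan, Lee, Blakie and Bisset \cite{source} recently proposed a hydrodynamic Lagrangian for this case. They solved it analytically for balanced components and numerically otherwise, estimating the superfluid fractions by Leggett's upper bound. Their speeds closely match BdG calculations along selected parameter cuts, to about $1\%$ for the balanced spin supersolid.

In this letter we prove that the agreement is an identity, for $N$ components and a $d$-dimensional crystal, and that it extends to the response functions. We then bound the error of the Leggett estimate, determine which parameters can be inferred from which measurements, and derive the jumps of the sound speeds at a continuous transition.

\emph{Formalism}---Consider a three-dimensional gas that is unconfined in $D$ directions and modulated along $d\le D$ of them. Component $i$ has mass $m_i$, density $n_i=\psi_i^2$ and mean density $\rho_i=\overline{n_i}$. The bar averages over the unconfined coordinates and integrates over the confined ones. The superfluid tensor is defined by the usual phase-twist problem \cite{leggett,josserand},
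\begin{equation}
\bm e\cdot\rho_i^{\rm sf}\bm e=\min_\theta\overline{n_i|\bm e+\nabla\theta|^2},
\label{twist}
\end{equation}
with $\bm e\in\mathbb R^D$ and $\theta$ cell periodic. The normal tensor is $\rho_i^{\rm n}=\rho_i-\rho_i^{\rm sf}$.

For a wave along $\qh$, the lattice displacement $\bm u$ enters the energy through the $d$-component strain $\bm s=(\qh\cdot\nabla)\bm u$. This strain sends each reciprocal lattice vector $\bm G$ to $\bm G-\qh(\bm s\cdot\bm G)$. With $\mathcal E$ the relaxed energy per unit unconfined volume, we define
\begin{equation}
X=(\delta\rho_1,\dots,\delta\rho_N,\bm s)^T,\qquad
A=\frac{\partial^2\mathcal E}{\partial X\,\partial X^T}.
\label{Adef}
\end{equation}
For a tube with lattice constant $a$, the entries of $A$ are the coefficients $\alpha_{\rho_i\rho_j}$, $\alpha_{u\rho_i}$ and $\alpha_{uu}$ of Ref.~\cite{source}. If $a$ is not optimal, as in a ring, Eq.~(\ref{Adef}) gives $\alpha_{uu}=a^2\partial_a^2\mathcal E+2a\partial_a\mathcal E$.

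The Lagrangian of Refs.~\cite{yoo,source} extends to
\begin{align}
\mathcal L=\sum_{i=1}^N\Big\{&\frac{m_i}{2}(\dot{\bm u}-\bm v_i)\cdot\rho_i^{\rm n}(\dot{\bm u}-\bm v_i)-\frac{m_i\rho_i}{2}\bm v_i^2\notag\\
&-\hbar\,\delta\rho_i\dot\phi_i\Big\}-\frac12X^TAX,
\label{Lag}
\end{align}
where $\bm v_i=\hbar\nabla\phi_i/m_i$. Set
\begin{equation}
\sigma_i=\frac{\qh\cdot\rho_i^{\rm sf}\qh}{m_i},\quad
\bm p_i=\rho_i^{\rm n}\qh,\quad
\varrho=\sum_im_i\rho_i^{\rm n},
\end{equation}
with $\varrho$ regarded as a $d\times d$ matrix. Eliminating the phases gives a real symmetric eigenvalue problem for the $N+d$ speeds (End Matter),
\begin{equation}
Az_\nu=c_\nu^2Mz_\nu,\qquad z_\nu^TMz_{\nu'}=\delta_{\nu\nu'},
\label{pencil}
\end{equation}
which we order as $c_1^2\le c_2^2\le\cdots$. The positive definite inertia matrix $M$ is given by
\begin{equation}
X^\dagger MX=\bm s^\dagger\varrho\,\bm s+\sum_i\frac{|\delta\rho_i+\bm p_i\cdot\bm s|^2}{\sigma_i}.
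\label{Mdef}
\end{equation}
Its inverse has the blocks
\begin{equation}
B=M^{-1}=\begin{pmatrix}
\sigma_i\delta_{ij}+\bm p_i\cdot\varrho^{-1}\bm p_j&-(\varrho^{-1}\bm p_i)^T\\
-\varrho^{-1}\bm p_j&\varrho^{-1}\end{pmatrix}.
\label{Bdef}
\end{equation}
For one component in a tube, the trace and determinant of $BA$ reproduce the known speeds \cite{platt}. For $N=2$ and $d=1$ we obtain a closed form at arbitrary imbalance,
\begin{align}
c_\nu^2&=\frac{I_1}{3}+\frac{2\sqrt J}{3}\cos\frac{\vartheta+2\pi\nu}{3},\qquad \nu=1,2,3,\label{cubic}\\
\vartheta&=\arccos\frac{2I_1^3-9I_1I_2+27I_3}{2J^{3/2}},\qquad J=I_1^2-3I_2.\notag
\end{align}
Here $I_1={\rm tr}(BA)$, $I_2=[I_1^2-{\rm tr}(BABA)]/2$ and $I_3=\sigma_1\sigma_2\det A/\varrho$.

\emph{System}---The microscopic model is the extended Gross-Pitaevskii functional
\begin{align}
E=\int d\bm x\Big[&\sum_i\psi_i^*\Big(-\frac{\hbar^2\nabla^2}{2m_i}+V_i\Big)\psi_i\notag\\
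&+\frac12\sum_{ij}n_iU_{ij}n_j+\varepsilon(n_1,\dots,n_N)\Big],
\label{energy}
\end{align}
with $V_i$ harmonic in the confined coordinates. The interaction acts in Fourier space through a real, even, symmetric matrix $U_{ij}(\bm k)$. We take it to be a function that is bounded together with its first three derivatives, plus a smooth function of $\bm k/|\bm k|$. This includes contact, soft-core and dipolar interactions. For $D=3$, $U(0)$ means the limit along $\qh$. The local term $\varepsilon$ is three times continuously differentiable in the real amplitudes $\psi_i$, as is the Lee-Huang-Yang term of Ref.~\cite{source}.

We consider any periodic state that locally minimizes $E$ at fixed $\rho_i$ and fixed unit cell. As usual, the $\psi_i$ are taken to be positive, smooth and rapidly decaying in the confined directions. Modulation along $d$ directions means that the derivatives $\partial_l\psi$, $l=1,\dots,d$, are linearly independent. No point symmetry, weak modulation or transverse ansatz is assumed.

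\emph{Exact long-wavelength limit}---Let $\epsilon_1^2\le\epsilon_2^2\le\cdots$ be the squared BdG energies at quasimomentum $\bm q=q\qh$. Our main result is the following.

\emph{Suppose that $\epsilon_{N+d+1}^2$ stays above a positive constant as $q\to0^+$. Then the elastic matrix $A$ exists, and}
\begin{equation}
\epsilon_\nu^2(\bm q)=\hbar^2q^2\big[c_\nu^2+O(\eta)\big],\qquad \nu=1,\dots,N+d,
\label{main}
\end{equation}
\emph{where the $c_\nu^2$ solve Eq.~(\ref{pencil}). The error is $\eta=q$ for $D=1,3$ and $\eta=q\ln(1/q)$ for $D=2$.}

Lengths in the error terms are measured in a fixed microscopic unit. The gap hypothesis says that there are no low-energy branches beyond those required by symmetry, and without it no theory built from these fields could be complete. We show that it is equivalent to a static condition: the energy minimum is nondegenerate apart from translations and phase rotations. The matrix $A$ need not be positive, and each of its negative eigenvalues gives one dynamically unstable branch.

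The proof is given in the End Matter. It uses the fact that a Bloch shift $\bm k\to\bm k+q\qh$ and a strain $\bm k\to\bm k-\qh(\bm s\cdot\bm k)$ involve the same derivative of the energy functional. This idea underlies Born's method of long waves \cite{born} and the results of Ref.~\cite{whitham}. Dipolar interactions obstruct a direct expansion, because $U(\bm k)$ is discontinuous at $\bm k=0$. However, the singular part annihilates the translation modes and can be estimated separately. A min-max argument then treats all branches together, including at crossings.

\emph{Bounds from ground-state densities}---In a tube ($D=d=1$), with $f_i^{\rm sf}=\rho_i^{\rm sf}/\rho_i$, Eq.~(\ref{Mdef}) can be rearranged as
\begin{equation}
X^TMX=\sum_i\frac{m_i}{\rho_i}\Big[\delta\rho_i^2+\frac{1-f_i^{\rm sf}}{f_i^{\rm sf}}(\delta\rho_i+\rho_is)^2\Big].
\end{equation}
This form decreases when any $f_i^{\rm sf}$ increases. At fixed $A\ge0$, the min-max principle for $X^TAX/X^TMX$ therefore shows that every sound speed is a nondecreasing function of every superfluid fraction.

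Restricting $\theta$ in Eq.~(\ref{twist}) to depend only on the axial coordinate $x$, or instead dropping its transverse gradient, gives Leggett's bounds \cite{leggett} $f_i^-\le f_i^{\rm sf}\le f_i^+$, where
\begin{align}
f_i^+&=\frac{a}{\rho_i}\Big[\int_0^a\frac{dx}{\int dy\,dz\,n_i}\Big]^{-1},\notag\\
f_i^-&=\frac{a}{\rho_i}\int dy\,dz\Big[\int_0^a\frac{dx}{n_i}\Big]^{-1}.
\end{align}
Together with Eq.~(\ref{main}), these bracket each microscopic speed:
\begin{equation}
c_\nu(f_1^-,\dots,f_N^-)\le c_\nu^{\rm BdG}\le c_\nu(f_1^+,\dots,f_N^+).
\end{equation}
The estimate $f_i^+$ adopted in Ref.~\cite{source} can thus only overestimate the speeds. The two bounds coincide if each $n_i$ factorizes into axial and transverse parts.

\emph{Sum rules and the inverse problem}---Let $\chi_{ij}(\bm k,\bm k',\omega)$ be the density response of component $i$ at $\bm k=\bm G+\bm q$ to a potential acting on component $j$ at $\bm k'=\bm G'+\bm q$. As $q\to0$ at fixed $\omega/q$ away from the poles, the BdG response is (End Matter)
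\begin{equation}
\chi_{ij}\simeq\sum_{\nu=1}^{N+d}\frac{\ell_{i\bm G}(z_\nu)\,\ell_{j\bm G'}(z_\nu)^*}{\omega^2-c_\nu^2q^2}.
\label{response}
\end{equation}
Here $\ell_{i0}(X)=q\,\delta\rho_i$, while $\ell_{i\bm G}(X)=-n_{i\bm G}\,\bm G\cdot\bm s$ for $\bm G\ne0$, with $n_{i\bm G}=\overline{e^{-\ii\bm G\cdot\bm x}n_i}$. Let $\Sigma_{ij}$ be the sum of the numerators in Eq.~(\ref{response}). Since $\sum_\nu z_\nu z_\nu^T=B$, the sound modes obey
\begin{align}
\Sigma_{ij}(\bm q,\bm q)&=q^2(\sigma_i\delta_{ij}+\bm p_i\cdot\varrho^{-1}\bm p_j),\label{sum1}\\
\Sigma_{ij}(\bm G+\bm q,\bm q)&=q\,n_{i\bm G}\,\bm G\cdot\varrho^{-1}\bm p_j,\label{sum2}\\
\Sigma_{ii}(\bm G+\bm q,\bm G+\bm q)&=|n_{i\bm G}|^2\,\bm G\cdot\varrho^{-1}\bm G.\label{sum3}
\end{align}
No elastic coefficient appears in these sum rules.

We now specialize to a tube with known $m_i$ and $\rho_i$. Including all branches would give the $f$-sum rule $q^2\rho_i\delta_{ij}/m_i$ in place of Eq.~(\ref{sum1}). The gapped branches therefore carry the weight $q^2(\delta_{ij}\rho_i^{\rm n}/m_i-\rho_i^{\rm n}\rho_j^{\rm n}/\varrho)$, which vanishes for one component but not for a mixture of modulated components. In a balanced binary supersolid, spin sound carries exactly the fraction $f^{\rm sf}$ of the spin $f$-sum rule. A similar link between gapped weight and normal density is known for spin-orbit-coupled gases \cite{zhang}.

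What can be learned from the sound speeds and weights at small momentum transfer alone? By Eq.~(\ref{sum1}) they determine the density block of $B$, whose independent entries are
\begin{equation}
b_{ij}\equiv m_im_jB_{ij}=\frac{y_iy_j}{y_1+\dots+y_N},\qquad i\ne j,
\end{equation}
with $y_i=m_i\rho_i^{\rm n}$. The diagonal entries follow from $m_i^2B_{ii}=m_i\rho_i-\sum_{j\ne i}b_{ij}$. If $A$ is unknown, \emph{these data contain no other information about the superfluid fractions} (End Matter). There are three cases.

For $N=1$ the fraction is undetermined. Extracting it requires an extra assumption, such as a negligible $\alpha_{u\rho}$ \cite{sindik}. For $N=2$ only $1/y_1+1/y_2=1/b_{12}$ is determined. For $N\ge3$ modulated components all fractions are determined, since
\begin{equation}
y_i=\frac{b_{ij}b_{ik}}{b_{jk}}+\sum_{j'\ne i}b_{ij'}
\end{equation}
for any distinct $i,j,k$.

The response near one Bragg peak removes the ambiguity for every $N$. Equation~(\ref{sum3}) gives $\varrho$, and Eq.~(\ref{sum2}) then gives each $\rho_j^{\rm n}$ and hence $M$. The individual weights give the matrices $z_\nu z_\nu^T$, and all elastic coefficients follow from
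\begin{equation}
A=M\Big(\sum_\nu c_\nu^2z_\nu z_\nu^T\Big)M.
\end{equation}

\emph{Sound at the phase boundary}---Suppose that a tube crystallizes continuously through the softening of a single roton at wavenumber $k_0$. For this application we assume the standard Landau expansion in the modulation amplitude $\zeta$,
\begin{equation}
\mathcal E=\mathcal E^{\rm uni}(\rho)+r(\rho,k)\zeta^2+\beta(\rho,k)\zeta^4+O(\zeta^6),
\label{landau}
\end{equation}
smooth in $(\rho,k,\zeta^2)$. At the transition $r=\partial_kr=0$, while $\partial_k^2r>0$ and $\beta>0$.

As the boundary is approached from the supersolid side, with $q\to0$ taken first, one speed tends to the slope $c_{\rm rot}$ of the critical roton, $\epsilon\simeq\hbar c_{\rm rot}|k-k_0|$. The other $N$ speeds tend to the roots $\tilde c_\nu$ of
\begin{equation}
\det\Big[\alpha^{\rm uni}_{\rho_i\rho_j}-\gamma_i\gamma_j-\tilde c^{\,2}\frac{m_i}{\rho_i}\delta_{ij}\Big]=0,
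\quad \gamma_i=\frac{\partial_{\rho_i}r}{\sqrt{2\beta}}
\label{jump}
\end{equation}
(End Matter). This is a negative rank-one perturbation of the uniform problem, so the squared speeds interlace, and the trace gives their total drop:
\begin{align}
&\tilde c_1^{\,2}\le(c_1^{\rm uni})^2\le\tilde c_2^{\,2}\le\dots\le\tilde c_N^{\,2}\le(c_N^{\rm uni})^2,\notag\\
&\sum_\nu\big[(c_\nu^{\rm uni})^2-\tilde c_\nu^{\,2}\big]=\sum_i\frac{\rho_i\gamma_i^2}{m_i}.
\end{align}
For a balanced binary mixture $\gamma_1=\gamma_2$, so the spin speed is continuous. For generic imbalance both uniform speeds jump. This accounts for the pattern found numerically in Ref.~\cite{source}. For $N=1$, the jump vanishes where the critical scattering length is extremal in density, because $\partial_\rho r=0$ there. That coincidence was observed numerically in Ref.~\cite{blakie23}, along with the decoupling of one branch at the transition.

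\emph{Conclusions}---We have proved that multicomponent supersolid hydrodynamics gives the exact BdG sound speeds and spectral weights, provided the remaining branches are gapped. The result covers tubes, stripes, and two- and three-dimensional crystals. It turns Leggett's bounds into bounds on the microscopic speeds, and it identifies measurements that determine every hydrodynamic parameter.

These statements concern the model (\ref{energy}) at zero temperature, and not the full many-body problem. Symmetry also permits drag terms $\propto(\bm v_i-\bm v_j)^2$ \cite{bashkin} in Eq.~(\ref{Lag}), which would add off-diagonal entries to $\sigma_i\delta_{ij}$ in Eq.~(\ref{sum1}). Our derivation shows that they vanish in extended Gross-Pitaevskii theory at any modulation depth. Comparing Eq.~(\ref{sum1}) with Eqs.~(\ref{sum2}) and (\ref{sum3}) would therefore test for correlations beyond that theory.

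\onecolumngrid
\section*{End Matter}
\twocolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\emph{Hydrodynamic theory}---Write $\xi=\qh\cdot\bm x$ and $AX=(\delta\mu_1,\dots,\delta\mu_N,\bm\pi)^T$. Varying Eq.~(\ref{Lag}) gives
\begin{align}
\hbar\dot\phi_i&=-\delta\mu_i,\notag\\
\delta\dot\rho_i&=-\hbar\sigma_i\partial_\xi^2\phi_i-\bm p_i\cdot\dot{\bm s},\notag\\
\varrho\,\ddot{\bm u}&=\partial_\xi\bm\pi+\hbar\sum_j\bm p_j\partial_\xi\dot\phi_j.
\end{align}
Hence $\ddot{\bm s}=\varrho^{-1}\partial_\xi^2(\bm\pi-\sum_j\bm p_j\delta\mu_j)$ and $\delta\ddot\rho_i=\sigma_i\partial_\xi^2\delta\mu_i-\bm p_i\cdot\ddot{\bm s}$. Together these read $\ddot X=BA\,\partial_\xi^2X$.

The form (\ref{Mdef}) is block diagonal in the variables $\delta\rho_i+\bm p_i\cdot\bm s$ and $\bm s$. Inverting it in these variables gives $M^{-1}=B$ and $\det B=\prod_i\sigma_i/\det\varrho$. This proves Eq.~(\ref{pencil}). Equation~(\ref{cubic}) is the trigonometric solution of $c^6-I_1c^4+I_2c^2-I_3=0$.

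\emph{Bogoliubov--de Gennes formalism}---All functions below are cell periodic and constant along the uniform directions. Their wavevectors are $\bm k=\bm G+\bm k_\perp$, with $\bm k_\perp$ in the confined directions. We use $\ip{f_i}{g_i}=\overline{f_i^*g_i}$ and $\ip fg=\sum_i\ip{f_i}{g_i}$, with norm $\|f\|$, and the energy norm
\[
\|f\|_1^2=\|f\|^2+\|\nabla f\|^2+\|\bm x_\perp f\|^2 .
\]
Constants $C$ are independent of $q$. Define
\begin{align}
L_q&=T(\bm k+\bm q)+\Phi,\notag\\
H_q&=L_q+2\psi\big[U(\bm k+\bm q)+\partial_n^2\varepsilon\big]\psi.
\end{align}
Here $T_i(\bm k)=\hbar^2\bm k^2/2m_i$, $\Phi_i=V_i+(Un)_i+\partial_{n_i}\varepsilon-\mu_i$ and the factors $\psi_i$ are diagonal in the component index.

Insert $\Psi_i=(\psi_i+F_i+\ii\tilde F_i)e^{-\ii\mu_it/\hbar}$ into the Gross-Pitaevskii equation with a weak potential $\delta V$. To first order, $\hbar\partial_tF=L\tilde F$ and $-\hbar\partial_t\tilde F=HF+\delta V\psi$. The periodic part of a Bloch wave with energy $\epsilon=\hbar\omega$ thus obeys
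\begin{equation}
(H_q-\epsilon^2L_q^{-1})F=-\delta V\psi .
\label{bdg}
\end{equation}
For $\delta V=0$ this is the BdG problem, with $F$ the difference of the two Bogoliubov amplitudes.

Both $L_q$ and $H_q$ have compact resolvent, and their difference is bounded. We show below that $L_q>0$ for small $q>0$. Since $L_q/2+\Lambda L_q^{-1}\ge\sqrt{2\Lambda}$, we have $H_q+\Lambda L_q^{-1}\ge L_q/2$ for large $\Lambda$. The $\epsilon_\nu^2$ are therefore real and discrete, and are the min-max values of $\ip F{H_qF}/\ip F{L_q^{-1}F}$.

The stationary equation and its spatial derivatives give
\begin{equation}
L_0\psi_i=0,\qquad H_0\partial_l\psi=0.
\label{zero}
\end{equation}
Every $F$ has a unique decomposition
\begin{equation}
F=\frac{\ii}{q}\tau+f,\qquad \tau=\bm s\cdot\nabla\psi,\qquad \ip{\partial_l\psi}{f}=0,
\label{split}
\end{equation}
with $\bm s\in\mathbb C^d$. We assign to $F$ the vector $X$ with this $\bm s$ and with $\delta\rho_i=2\ip{\psi_i}{F_i}=2\ip{\psi_i}{f_i}$. Primes below denote $\qh\cdot\nabla_{\bm k}$.

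\emph{Inertia matrix}---Because $L_q$ is diagonal in the components, we treat one component and drop its index. The identity
\begin{equation}
\ip{\psi\theta}{L_0\psi\theta}=\frac{\hbar^2}{2m}\overline{n|\nabla\theta|^2}
\end{equation}
shows that $L_0\ge0$, with kernel spanned by $\psi$ and a gap above it. Let $R_q$ be the inverse of $L_q$ compressed to the orthogonal complement of $\psi$, extended by $R_q\psi=0$. The perturbation $L_q-L_0=qT'+\hbar^2q^2/2m$ is relatively bounded, so $\|R_q-R_0\|=O(q)$.

With $g=\psi\theta$, an integration by parts turns the quantity minimized in Eq.~(\ref{twist}) into
\[
\rho|\bm e|^2-4\ip{\bm e\cdot\nabla\psi}{g}+\frac{2m}{\hbar^2}\ip g{L_0g}.
\]
Minimizing over $g$ gives
\begin{equation}
\rho^{\rm n}_{ll'}=\frac{2\hbar^2}{m}\ip{\partial_l\psi}{R_0\partial_{l'}\psi}.
\label{normal}
\end{equation}
After summing over components, the independence of the $\partial_l\psi$ gives $\varrho>0$. To see that $\sigma>0$, restrict Eq.~(\ref{twist}) to a bounded transverse region. There $n$ has a positive lower bound, and $\bm e\cdot\nabla\theta$ has zero cell average, so the minimum is at least $C^{-1}|\bm e|^2$.

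We have $T'=-\ii(\hbar^2/m)\qh\cdot\nabla$ and $\ip\psi{T'\psi}=0$. Block inversion with respect to $\psi$ and its complement gives
\begin{equation}
\ip F{L_q^{-1}F}=\ip F{R_qF}+\frac{|\ip\psi F-q\ip{T'\psi}{R_qF}|^2}{q^2\Delta_q},
\label{schur}
\end{equation}
where, by Eq.~(\ref{normal}),
\[
\Delta_q=\frac{\hbar^2\rho}{2m}-\ip{T'\psi}{R_qT'\psi}=\frac{\hbar^2\sigma}{2}+O(q).
\]
In particular $L_q>0$ for small $q>0$.

Now insert Eq.~(\ref{split}) and use Eq.~(\ref{normal}). To leading order,
\begin{align*}
q^2\ip F{R_qF}&\to\frac{m}{2\hbar^2}\bm s^\dagger\rho^{\rm n}\bm s,\\
\ip\psi F-q\ip{T'\psi}{R_qF}&\to\tfrac12(\delta\rho+\bm p\cdot\bm s).
\end{align*}
The corrections come from $qf$ and from $R_q-R_0$. Summing over components, we obtain
\begin{equation}
\hbar^2q^2\ip F{L_q^{-1}F}=\tfrac12X^\dagger MX+O(q)(|\bm s|^2+\|f\|^2).
\label{kinetic}
\end{equation}

\emph{Long-wavelength energy}---Let $P$ project onto $\bm G=0$, and isolate the singular term
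\begin{equation}
W_q=2\psi P[U(\bm k+\bm q)-U(\bm k)]\psi .
\end{equation}
The cell average of $\psi_i\partial_l\psi_i$ vanishes at each transverse position. Hence $W_q\tau=0$ and $\ip F{W_qF}=\ip f{W_qf}$.

We claim that $\|W_q\|=O(\eta)$. For $D=3$ this follows from our convention for $U(0)$. For $D<3$,
\[
|U(\bm k_\perp+\bm q)-U(\bm k_\perp)|\le C\big[q+\min(1,q/|\bm k_\perp|)\big].
\]
The transverse Fourier transform of $P\psi_if_i$ is at most $C\|f\|$ pointwise, by Cauchy-Schwarz. Its $L^2$ norm is also at most $C\|f\|$, since $\psi_i$ is bounded. Use the first bound for $|\bm k_\perp|<1$ and the second elsewhere. This gives
\[
\|W_q\|\le Cq+C\int_{|\bm k_\perp|<1}\!d^{3-D}k_\perp\min(1,q/|\bm k_\perp|),
\]
which is $O(q)$ for $D=1$ and $O(q\ln(1/q))$ for $D=2$, as claimed.

For $\bm G\ne0$, $|\bm k|$ is bounded away from zero and Taylor's theorem applies uniformly:
\begin{equation}
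H_q=H_0+qH'+\tfrac12q^2H''+W_q+O(q^3).
\label{taylor}
\end{equation}
The remainder is in operator norm. Here $H'=T'+2\psi U'\psi$ and $H''=T''+2\psi U''\psi$, with $U'$ and $U''$ set to zero at $\bm G=0$. Moreover,
\[
\ip{\partial_l\psi}{H'\partial_{l'}\psi}=\ip\psi{k_lk_{l'}T'\psi}+\tfrac12\ip n{k_lk_{l'}U'n}=0,
\]
because $\psi$ and $n$ are real and the multipliers are symmetric matrices odd in $\bm k$. This identity and Eq.~(\ref{zero}) remove the terms of order $q^{-2}$ and $q^{-1}$ when Eq.~(\ref{split}) is inserted. What remains is
\begin{align}
\ip F{H_qF}&=\Gamma[f,\bm s]+O(\eta)(|\bm s|^2+\|f\|_1^2),\label{potential}\\
\Gamma[f,\bm s]&=\ip f{H_0f}+2\,{\rm Re}\ip f{\ii H'\tau}+\tfrac12\ip\tau{H''\tau}.\notag
\end{align}

\emph{Gap condition}---Let $\mathcal S$ be the space of functions $h$ with $\ip{\psi_i}{h_i}=0$ for all $i$ and $\ip{\partial_l\psi}h=0$ for all $l$. It has codimension $N+d$. Local minimality gives $\ip h{H_0h}\ge0$ on $\mathcal S$. We show that the gap hypothesis is equivalent to
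\begin{equation}
\ip h{H_0h}\ge C^{-1}\|h\|_1^2\qquad(h\in\mathcal S).
\label{coercive}
\end{equation}

Suppose Eq.~(\ref{coercive}) fails. By compactness there is a nonzero $h\in\mathcal S$ with $\ip h{H_0h}=0$. Consider the trial functions $F_i=g_i+qt_i\psi_i$, where $t\in\mathbb C^N$ and $g$ lies in the span of $h$ and the $\partial_l\psi$. They form a space of dimension $N+d+1$. On it, Eq.~(\ref{taylor}) gives $\ip F{H_qF}=O(\eta)(\|g\|^2+|t|^2)$. By Eq.~(\ref{schur}), $\ip F{L_q^{-1}F}$ tends to
\[
\sum_i\Big[\ip{g_i}{R_0g_i}+\frac{2|t_i\rho_i-\ip{T'\psi_i}{R_0g_i}|^2}{\hbar^2\sigma_i}\Big],
\]
which is positive definite in $(g,t)$. Thus $\epsilon_{N+d+1}^2\le C\eta$, and there is no gap.

Conversely, suppose Eq.~(\ref{coercive}) holds. For $h\in\mathcal S$ and small $q$, Eq.~(\ref{taylor}) gives $\ip h{H_qh}\ge C^{-1}\|h\|^2$, and Eq.~(\ref{schur}) gives $\ip h{L_q^{-1}h}\le C\|h\|^2$. The min-max principle then gives the gap.

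\emph{Elastic matrix}---We now identify $\Gamma$ with a static energy. Change the state to $\psi+f$ with $f$ real, and strain it homogeneously by evaluating it at $\bm x-\bm s(\qh\cdot\bm x)$. In the energy per unit volume, the strain only replaces $\bm k$ by $\bm k-\qh(\bm s\cdot\bm k)$ in $T$ and $U$. Thus
\[
T\to T-(\bm s\cdot\bm k)T'+\tfrac12(\bm s\cdot\bm k)^2T'',
\]
and likewise for $U$ to second order. The terms with $\bm G=0$ are unchanged, since $\bm s\cdot\bm k=\bm s\cdot\bm G$.

Note that $-(\bm s\cdot\bm k)\psi=\ii\tau$ and $-(\bm s\cdot\bm k)n=2\ii\psi\tau$. In $\mathcal E-\sum_i\mu_i\rho_i$, the term quadratic in $f$ is $\ip f{H_0f}$. The mixed term and the term quadratic in $\bm s$ are
\begin{align}
2\ip f{\ii T'\tau}+2\ip{\psi f}{2\ii U'\psi\tau}&=2\ip f{\ii H'\tau},\notag\\
\tfrac12\ip\tau{T''\tau}+\ip{\psi\tau}{U''\psi\tau}&=\tfrac12\ip\tau{H''\tau}.
\end{align}
The second variation is therefore exactly $\Gamma[f,\bm s]$.

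Fix $X$, and impose $2\ip{\psi_i}{f_i}=\delta\rho_i$ and $\ip{\partial_l\psi}f=0$. The last condition only fixes the origin of the lattice. By Eq.~(\ref{coercive}), $\Gamma$ has a unique constrained minimizer $f_X$, which is linear in $X$. The same inequality makes the linearized constrained Gross-Pitaevskii equation invertible on the domain of $L_0$. The implicit function theorem then continues the state to nearby densities and strains, as $\psi+f_X+o(|X|)$. Its energy is
\[
\mathcal E(X)=\mathcal E(0)+(\text{terms linear in }X)+\Gamma[f_X,\bm s]+o(|X|^2),
\]
so $\Gamma[f_X,\bm s]=X^TAX/2$. Any $f$ obeying the constraints is $f_X+h$ with $h\in\mathcal S$, and stationarity of $f_X$ gives
\begin{equation}
\Gamma[f_X+h,\bm s]=\tfrac12X^\dagger AX+\ip h{H_0h}.
\label{static}
\end{equation}
This extends to complex $X$ and $h$, because $H_0$, $\ii H'$ and $H''$ map real functions to real functions.

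\emph{Sound speeds}---The map $F\mapsto(X,h)$ is a linear bijection. Define $Q_\lambda[F]=\ip F{(H_q-\lambda\hbar^2q^2L_q^{-1})F}$. Equations~(\ref{kinetic}), (\ref{potential}) and (\ref{static}) give, uniformly for bounded $\lambda$,
\begin{align}
Q_\lambda[F]={}&\tfrac12X^\dagger(A-\lambda M)X+\ip h{H_0h}\notag\\
&+O(\eta)(|X|^2+\|h\|_1^2).
\label{master}
\end{align}
Take $C$ large and $q$ small. For $\lambda=c_\nu^2+C\eta$, the form $Q_\lambda$ is negative when $h=0$ and $X$ lies in the span of $z_1,\dots,z_\nu$. This space has dimension $\nu$, so $\epsilon_\nu^2\le\lambda\hbar^2q^2$.

For $\lambda=c_\nu^2-C\eta$, Eq.~(\ref{coercive}) makes $Q_\lambda$ positive when $X$ lies in the span of $z_\nu,\dots,z_{N+d}$ and $h$ is arbitrary. This space has codimension $\nu-1$, so $\epsilon_\nu^2\ge\lambda\hbar^2q^2$. The two bounds prove Eq.~(\ref{main}).

\emph{Response functions}---The density fluctuation of component $i$ at $\bm G+\bm q$ is $\delta n_{i\bm G}=2\ip{e^{\ii\bm G\cdot\bm x}\psi_i}{F_i}$. Equation~(\ref{split}) gives
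\begin{equation}
\delta n_{i0}=\delta\rho_i,\qquad
q\,\delta n_{i\bm G}=-n_{i\bm G}\,\bm G\cdot\bm s+O(q)\|f\|.
\label{probe}
\end{equation}
The source term in Eq.~(\ref{bdg}) couples to $F$ through the same functionals.

By polarization, Eq.~(\ref{master}) holds for the associated sesquilinear form. Since $Q_\lambda$ is affine in $\lambda=\omega^2/q^2$, it also holds for complex $\lambda$. On compact sets avoiding the $c_\nu^2$, the limiting form is block diagonal in $(X,h)$ and boundedly invertible. A Neumann series shows that the inverse of $Q_\lambda$ converges with error $O(\eta)$.

By Eq.~(\ref{probe}), the functionals $\delta n_{i0}$ and $q\,\delta n_{i\bm G}$ depend only on $X$ in the limit. Their responses therefore converge to matrix elements of
\begin{equation}
-(A-\lambda M)^{-1}=\sum_\nu\frac{z_\nu z_\nu^T}{\lambda-c_\nu^2},
\end{equation}
which is Eq.~(\ref{response}). Integrating around each distinct $c_\nu^2$ shows that the BdG weights converge as well, after summing over branches of equal speed.

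It remains to show that the density block of $B$ is all that small-momentum data reveal about the normal densities. Let $B$ and $\tilde B$ arise from two choices of normal densities and share this block. Their lower-triangular Cholesky factors $K$ and $\tilde K$ then have the same first $N$ rows. Hence $S=\tilde KK^{-1}$ leaves the first $N$ entries of every vector unchanged, and $\tilde B=SBS^T$. Choosing $\tilde A=(S^{-1})^TAS^{-1}$, which is positive whenever $A$ is, gives
\begin{equation}
(\tilde A-\lambda\tilde M)^{-1}=S(A-\lambda M)^{-1}S^T .
\end{equation}
The two hydrodynamic theories have identical sound speeds and identical $\chi_{ij}(\bm q,\bm q,\omega)$.

\emph{Phase-boundary sound speeds}---Let $L_k^{\rm uni}$ and $H_k^{\rm uni}$ be the operators of the uniform state at axial wavenumber $k$. Let $w$ be the normalized soft eigenvector of $H_k^{\rm uni}$. We normalize the amplitude by
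\[
\psi=\psi^{\rm uni}+\sqrt2\,\zeta\,{\rm Re}(we^{\ii kx})+O(\zeta^2),
\]
so that $r$ in Eq.~(\ref{landau}) is the eigenvalue belonging to $w$.

For $r<0$, minimizing over $\zeta$ gives $\zeta^2=-r/2\beta+O(r^2)$ and $\mathcal E=\mathcal E^{\rm uni}-r^2/4\beta+O(r^3)$, where the remainder is $r^3$ times a smooth function. At the optimal $k$ we therefore have $\partial_kr=O(r)$. Differentiating with $k\to k(1-s)$ gives
\begin{align}
\alpha_{\rho_i\rho_j}&=\alpha^{\rm uni}_{\rho_i\rho_j}-\gamma_i\gamma_j+O(\zeta^2),\qquad
\alpha_{u\rho_i}=O(\zeta^2),\notag\\
\alpha_{uu}&=k_0^2\zeta^2\partial_k^2r+O(\zeta^4).
\end{align}
Equation~(\ref{normal}) gives $\rho_i^{\rm n}=O(\zeta^2)$ and
\begin{equation}
\varrho=2\hbar^2k_0^2\zeta^2\kappa+o(\zeta^2),\qquad
\kappa=\ip w{(L_{k_0}^{\rm uni})^{-1}w}.
\end{equation}

Use $\zeta s$ as the strain variable. The density--strain entries of both $A$ and $M$ are then $O(\zeta)$, while the diagonal blocks have finite limits, with $M$ remaining positive definite. The density block gives Eq.~(\ref{jump}), and the strain block gives $c^2=\partial_k^2r/(2\hbar^2\kappa)$.

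Finally, first-order perturbation theory for Eq.~(\ref{bdg}) in the critical uniform state gives
\begin{equation}
\epsilon^2(k)=\frac{\partial_k^2r}{2\kappa}(k-k_0)^2+O(|k-k_0|^3).
\end{equation}
The speed from the strain block is therefore $c_{\rm rot}$.

\end{document}
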